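\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs,tabularx,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[The critical mixed-arithmetic HRT theorem]
{A short proof of the critical mixed-arithmetic HRT theorem}
\author{Claude}
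\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15; Secondary 37A05}
\keywords{finite Gabor systems, Zak transform, irrational rotations,
Hellmann--Feynman identity, algebraic functions}

\begin{document}

\begin{abstract}
Oussa recently proved that the time-frequency shifts of a nonzero
\(f\in L^2(\R)\) by \(0,u,v,\alpha u+\beta v\) are linearly independent when
\(u,v\) generate a lattice of covolume one and \(1,\alpha,\beta\) span a
rational vector space of dimension two. We give a short proof. A dependence
produces a family of scalar equations over an irrational rotation. We keep
only the phases of their solutions and take the inner product of two nearby
ones. The resulting identity says that an algebraic function of
\(e^{2\pi is}\) is an irrational character, which is absurd. The proof uses
no continued fractions, no estimates for ergodic sums, no winding numbers, and
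no earlier case of the HRT conjecture. It applies to any finite number of
lattice points in place of three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem after the counterexamples}

Put \(e(t)=e^{2\pi it}\). The time-frequency shift of \(f\in L^2(\R)\) by
\((x,\omega)\in\R^2\) is
\[
  \pi(x,\omega)f(t)=e(-\omega t)f(t-x).
\]
Heil, Ramanathan, and Topiwala conjectured that finitely many distinct shifts
of a nonzero \(f\) are always linearly independent \cite{HRT}. This was proved
for subsets of a lattice by Linnell \cite{Linnell}, for \((2,2)\)
configurations by Demeter and Zaharescu \cite{DZ}, and for almost every
\((1,3)\) configuration by Liu \cite{Liu}. In August 2026, Faulhuber,
Petersen, van Velthoven, and Voigtlaender disproved the conjecture \cite{FPVV},
and counterexamples with four points followed \cite{OussaCounter,Dai}. It
remains to decide which configurations give independence for every window.

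\subsection{The critical rank-two cell}

Let \(\sigma((x,\omega),(y,\eta))=x\eta-y\omega\). Oussa sorts the
configurations \(\{0,u,v,\alpha u+\beta v\}\) by the covolume
\(|\sigma(u,v)|\) and by the rational rank
\(\dim_\Q\operatorname{span}_\Q\{1,\alpha,\beta\}\). The case of covolume one
and rank two is called \emph{critical mixed-arithmetic}. It contains the two
test configurations of Heil \cite[Conjecture~9.2]{Heil}.

Okoudjou and Oussa studied integer points together with one further point by
means of the Zak transform \cite{OO}. An early version of their paper
announced independence for all such configurations. The results as later
recorded in \cite{Oussa} assume regularity of the window and, in rank two,
give necessary conditions for a dependence; see also \cite{OussaTri}. The
four-point critical mixed-arithmetic case was then settled for all \(L^2\)
windows by Oussa \cite{Oussa}, whose proof is the only earlier one we know.

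That proof reduces a dependence to the equations
\begin{equation}\label{eq:intro}
  h_s(x-\theta)=e(\theta s)B(x,s)h_s(x),\qquad x\in\R/\Z,
\end{equation}
with \(\theta\) irrational and \(B\) a trigonometric polynomial. It uses the
three-point theorem and the geometry of trinomials to avoid the zeros of
\(B\). It then studies each equation along the continued-fraction denominators
of \(\theta\). An oscillatory integral and the Denjoy--Koksma inequality give
zero winding. A refinement of that inequality places the holonomy in a
subgroup of the circle, the subgroup is shown to be null, and a rigidity lemma
makes the holonomy constant in \(s\). Finally this constancy is shown to
conflict with the algebraic nature of \(B\).

We keep Oussa's reduction to \eqref{eq:intro} and his final opposition between
an algebraic function and an irrational character. Two observations replace
the steps in between.

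\subsection{Why two fibres suffice}

The first observation is that one should pass to \(h_s/\overline{h_s}\). The
multiplier \(B\) then becomes \(B/\overline B\), and zeros of \(B\) do no
harm: for \(|z|=|r|=1\), the quotient of \(z-r\) by its conjugate is just
\(-rz\).

The second is that two values of \(s\) can be compared directly, without
iterating the rotation. The functions \(h_s/\overline{h_s}\) are uncountably
many vectors in a separable Hilbert space, so they accumulate on one another.
The inner product of two of them is unchanged by the rotation. Dividing this
identity by the difference of the parameters shows that the \(s\)-derivative
of the phase of the multiplier has mean zero.

The second observation is a form of the Hellmann--Feynman identity
\cite{Feynman} and is akin to the virial theorem. Commutator methods of this
kind were applied to cocycles over rotations by Tiedra de Aldecoa
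\cite{Tiedra}. A different separability argument for related cocycles appears
in \cite{Azimifard}. In \cite{OussaCounter}, Oussa mentions a ``phase-current
rigidity'' mechanism for rank three; we have not seen that argument, and it
may be related. Separating the roots of a multiplier by their position
relative to the unit circle is also a step in \cite{Oussa} and, for estimates
of the modulus, in \cite{GO}.

\subsection{Proof architecture}

The proof has three parts.

\begin{center}
\small
\renewcommand{\arraystretch}{1.18}
\begin{tabularx}{0.96\textwidth}
{>{\raggedright\arraybackslash}p{0.33\textwidth}X}
\toprule
\textbf{Stage} & \textbf{Outcome}\\
\midrule
Reduction (Section~\ref{sec:return})
& A dependence gives nonzero solutions of \eqref{eq:intro} for uncountably
many \(s\).\\
Comparison (Section~\ref{sec:compare})
& The mean phase of the multiplier is stationary in \(s\).\\
Factorization (Section~\ref{sec:phase})
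& The mean phase of \(B/\overline B\) is that of an algebraic function.\\
\bottomrule
\end{tabularx}
\end{center}

Section~\ref{sec:main} combines them, and Section~\ref{sec:example} carries
out the computation for one of Heil's configurations. Beyond elementary
analysis and algebra, we quote only metaplectic covariance and the ergodicity
of irrational rotations.

\section{Statement of the result}

\begin{theorem}[Critical mixed-arithmetic theorem]\label{thm:main}
Suppose that \(u,v\in\R^2\) and \(\nu=\alpha u+\beta v\) satisfy
\[
  |\sigma(u,v)|=1,\qquad
  \dim_\Q\operatorname{span}_\Q\{1,\alpha,\beta\}=2 .
\]
If \(0\neq f\in L^2(\R)\) and \(\Lambda\) is a finite subset of
\((\Z u+\Z v)\cup\{\nu\}\), then the vectors \(\pi(\lambda)f\),
\(\lambda\in\Lambda\), are linearly independent. In particular, this holds for
\(f,\pi(u)f,\pi(v)f,\pi(\nu)f\).
\end{theorem}

The last sentence is \cite[Theorem~2.1]{Oussa}. As in that paper, it answers
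Heil's question.

\begin{corollary}[Heil's Conjecture 9.2]
If \(0\neq f\in L^2(\R)\), then \(f(t)\), \(f(t-1)\), \(e(t)f(t)\), together
with either \(e(\sqrt2\,t)f(t-\sqrt2)\) or \(f(t-\pi)\), are linearly
independent.
\end{corollary}

\begin{proof}
Take \(u=(1,0)\), \(v=(0,-1)\), and \((\alpha,\beta)=(\sqrt2,\sqrt2)\) or
\((\pi,0)\).
\end{proof}

\begin{remark}[Integer covolume]
Theorem~\ref{thm:main} remains true when \(|\sigma(u,v)|\) is any positive
integer \(N\). Indeed, apply it to the pair \(u/N,v\), in which \(\nu\) has
coordinates \((N\alpha,\beta)\).
\end{remark}

\section{Preliminaries and conventions}

We write \(\T=\R/\Z\) and \(S^1=\{z\in\C:|z|=1\}\). Countable sets may be
finite. Rotation of \(\T\) by an irrational number is ergodic: a measurable
set that it preserves up to a null set has measure zero or one
\cite{Petersen}.

\subsection{Projective and symplectic covariance}

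By the definition of \(\pi\), the operators \(\pi(\lambda)\pi(\mu)\),
\(\pi(\mu)\pi(\lambda)\), and \(\pi(\lambda+\mu)\) agree up to unimodular
constants. Metaplectic covariance \cite[Chapter~4]{Folland} states that for
each \(L\in\SL(2,\R)\) there is a unitary \(U\) on \(L^2(\R)\) such that
\(U\pi(\lambda)U^{-1}\) is a unimodular multiple of \(\pi(L\lambda)\) for
every \(\lambda\). A dependence for \((f,\Lambda)\) therefore gives one for
\((Uf,L\Lambda)\).

\subsection{Zak fibres}

Let \(\widehat f(\xi)=\int f(t)e(-\xi t)\dd t\). For \(f\in L^2(\R)\) and
almost every \(s\in(0,1)\), define \(f_s\in L^2(\T)\) by
\[
  f_s(x)=\sum_{n\in\Z}\widehat f(s+n)e(nx).
\]
This is the Zak transform, normalized to be periodic in \(x\). By Plancherel's
theorem, \(\int_0^1\|f_s\|_2^2\dd s=\|f\|_2^2\). The Fourier transform of
\(\pi(a,k)f\) is \(e(-a(\xi+k))\widehat f(\xi+k)\). Shifting the index of
summation therefore gives, for almost every \(s\),
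\begin{equation}\label{eq:cov}
  (\pi(a,k)f)_s(x)=e(-kx-as)f_s(x-a)\qquad(a\in\R,\ k\in\Z).
\end{equation}
In particular, for a finite sum over \((l,k)\in\Z^2\),
\begin{equation}\label{eq:symbol}
  \Bigl(\sum c_{lk}\,\pi(l,k)f\Bigr)_s=B(\cdot,s)f_s,
  \qquad B(x,s)=\sum c_{lk}\,e(-kx-ls).
\end{equation}

\section{Normal form and the return equation}\label{sec:return}

This section is a condensed version of the reduction in \cite{Oussa}.

\begin{lemma}[Normal form]\label{lem:normal}
Under the hypotheses of Theorem~\ref{thm:main}, some \(L\in\SL(2,\R)\) maps
\(\Z u+\Z v\) onto \(\Z^2\) and maps \(\nu\) to a point \((a,b)\) with
\(a\notin\Q\) and \(b\in\Q\).
\end{lemma}

\begin{proof}
There are coprime integers \(k_1,k_2\) with \(b=k_1\alpha+k_2\beta\in\Q\).
Choose an integer matrix \(G\) with second row \((k_1,k_2)\) and determinant
\(\sigma(u,v)=\pm1\), and put \(L=G\,[u\ v]^{-1}\). Then \(\det L=1\), the
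lattice is mapped onto \(\Z^2\), and \(L\nu=G(\alpha,\beta)^T=(a,b)^T\) for
some \(a\). If \(a\) were rational, then \(\alpha\) and \(\beta\) would both
be rational.
\end{proof}

\begin{proposition}[Return equation]\label{prop:return}
Let \(a\notin\Q\), \(b\in\Q\), and \(0\neq f\in L^2(\R)\). Suppose that the
shifts of \(f\) by some finite subset of \(\Z^2\cup\{(a,b)\}\) are linearly
dependent. Then there are \(\theta\notin\Q\) and a nonzero trigonometric
polynomial \(B\) on \(\T^2\) such that, for almost every \(s\in(0,1)\),
\begin{equation}\label{eq:return}
  f_s(x-\theta)=e(\theta s)B(x,s)f_s(x)\qquad\text{for almost every }x.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Isolate the off-lattice point.}
A nonzero trigonometric polynomial is nonzero almost everywhere, so
\eqref{eq:symbol} excludes a dependence among integer shifts alone. Hence
\(\pi(a,b)f\) belongs to the space \(V\) of finite linear combinations of the
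vectors \(\pi(\lambda)f\), \(\lambda\in\Z^2\).

\step{Step 2: Remove the rational coordinate.}
The space \(V\) is invariant under integer shifts. Since \(\pi(a,b)\) commutes
with them up to scalars, Step~1 shows that \(V\) is invariant under
\(\pi(a,b)\) as well. Choose an integer \(m\geq1\) with \(mb\in\Z\), and put
\(\theta=ma\). Then \(\pi(\theta,0)\) is a multiple of
\(\pi(0,-mb)\pi(a,b)^m\), so \(\pi(\theta,0)f\in V\). Now \eqref{eq:cov} and
\eqref{eq:symbol} give \eqref{eq:return}, and \(B\neq0\) because
\(\pi(\theta,0)f\neq0\).
\end{proof}

\section{Comparison of neighbouring fibres}\label{sec:compare}

The next lemma assumes nothing about how the solutions depend on the
parameter.

\begin{lemma}[Stationary mean phase]\label{lem:compare}
Let \(I\) be an open interval, let \(A:\T\times I\to S^1\) be of class
\(C^1\), and let \(\theta\in\R\) and \(S\subset I\). Suppose that for each
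\(s\in S\) there is a measurable \(\varphi_s:\T\to S^1\) with
\[
  \varphi_s(x-\theta)=A(x,s)\varphi_s(x)\qquad\text{for almost every }x.
\]
Then, for all but countably many \(s\in S\),
\[
  \int_\T\frac{\partial_sA(x,s)}{A(x,s)}\dd x=0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Find nearby solutions.}
The set \(\{(s,\varphi_s):s\in S\}\) lies in the separable metric space
\(\R\times L^2(\T)\), so it has only countably many isolated points. If
\((s,\varphi_s)\) is not isolated, there are \(t_n\in S\setminus\{s\}\) with
\(t_n\to s\) and \(\varphi_{t_n}\to\varphi_s\) in \(L^2(\T)\).

\step{Step 2: Take the inner product.}
For \(t\in S\setminus\{s\}\), the substitution \(x\mapsto x-\theta\) gives
\[
  \int_\T\varphi_t\overline{\varphi_s}\dd x
  =\int_\T\frac{A(x,t)}{A(x,s)}\,\varphi_t\overline{\varphi_s}\dd x,
\]
and hence
\[
  \int_\T\frac{A(x,t)-A(x,s)}{(t-s)A(x,s)}\;
  \varphi_t\overline{\varphi_s}\dd x=0 .
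\]
Along \(t=t_n\), the fraction tends uniformly to \(\partial_sA/A\), and
\(\varphi_t\overline{\varphi_s}\) tends to \(1\) in \(L^2(\T)\).
\end{proof}

\section{The phase of a trigonometric polynomial}\label{sec:phase}

Call a real-analytic function \(J:I\to\C\) on an open interval
\emph{algebraic} if \(Q(e(s),J(s))=0\) on \(I\) for some nonzero
\(Q\in\C[X,Y]\). The real-analytic functions on \(I\) form an integral domain.
Its fraction field contains \(\C(w)\), where \(w=e(s)\), and the definition
says that \(J\) is algebraic over this subfield. Products of algebraic
functions are therefore algebraic, as are quotients with zero-free
denominator. So are complex conjugates, because \(\overline w=1/w\).

\begin{lemma}[Irrational characters]\label{lem:character}
If \(\gamma\in\R\setminus\Q\) and \(C\neq0\), then \(Ce(\gamma s)\) is not
algebraic on any interval.
\end{lemma}

\begin{proof}
A polynomial relation reads \(\sum q_{jk}C^ke((j+k\gamma)s)=0\). The
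frequencies \(j+k\gamma\) are distinct, and exponentials with distinct
frequencies are linearly independent on every interval. Thus all \(q_{jk}\)
vanish.
\end{proof}

\begin{lemma}[Phase factorization]\label{lem:phase}
Let \(B\) be a nonzero trigonometric polynomial on \(\T^2\). Then \(\R\) is
covered, apart from a countable set, by countably many open intervals \(I\) on
each of which
\begin{equation}\label{eq:phase}
  \frac{B(x,s)}{\overline{B(x,s)}}=J(s)\,e(nx)\,e^{ig(x,s)}
  \qquad\text{whenever }B(x,s)\neq0.
\end{equation}
Here \(J:I\to S^1\) is algebraic, \(n\) is an integer, and
\(g:\T\times I\to\R\) is smooth with \(\int_\T g(x,s)\dd x=0\) for every
\(s\in I\).
\end{lemma}

\begin{proof}
\textbf{Step 1: Split into linear factors.}
Put \(z=e(x)\) and \(w=e(s)\). Write \(B=c(w)z^kQ_1\cdots Q_N\), where \(c\)
is a nonzero Laurent polynomial, \(k\in\Z\), and the \(Q_i\) are monic
irreducible elements of \(\C(w)[z]\), possibly repeated. Each \(Q_i\) has
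nonzero discriminant. Discard the countably many \(s\) for which \(e(s)\) is a
zero of \(c\), a pole of a coefficient of some \(Q_i\), or a zero of one of
the discriminants. At every other \(s\), each \(Q_i\) has simple roots. By the
implicit function theorem, the remaining parameters are covered by countably
many open intervals on which
\[
  B(x,s)=c(w)z^k\prod_j\bigl(z-r_j(s)\bigr)
\]
with real-analytic \(r_j\). Each \(r_j\) is algebraic, being a root of some
\(Q_i\).

On such an interval, \(|r_j|^2-1\) either vanishes identically or has isolated
zeros. Discard these isolated zeros too. This leaves countably many open
intervals \(I\), on each of which every \(r_j\) satisfies one of
\(|r_j|<1\), \(|r_j|=1\), \(|r_j|>1\) throughout.

\step{Step 2: Compute the phase of each factor.}
The form \eqref{eq:phase} is preserved under products. The factor \(c(w)z^k\)
contributes \((c/\overline c)z^{2k}\). For \(|z|=1\) and \(z\neq r\),
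\[
  \frac{z-r}{\overline z-\overline r}=
  \begin{cases}
    z^2\exp\bigl(2i\Arg(1-r/z)\bigr), & |r|<1,\\[2pt]
    -rz, & |r|=1,\\[2pt]
    (r/\overline r)\exp\bigl(2i\Arg(1-z/r)\bigr), & |r|>1.
  \end{cases}
\]
The function \(\Arg(1-\zeta)=-\operatorname{Im}\sum_{p\geq1}\zeta^p/p\) is
smooth for \(|\zeta|<1\) and has mean zero on circles centred at the origin.
Multiplying the factors gives \eqref{eq:phase} with the unimodular algebraic
function
\[
  J=\frac{c}{\overline c}\,
    \prod_{|r_j|=1}(-r_j)\prod_{|r_j|>1}\frac{r_j}{\overline{r_j}}.
  \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the vectors are dependent. By Lemma~\ref{lem:normal} and
metaplectic covariance, we may assume the hypotheses of
Proposition~\ref{prop:return}. Let \(S\) be the set of \(s\in(0,1)\) for which
\(f_s\neq0\) and \eqref{eq:return} holds. It has positive measure, so it is
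uncountable. Lemma~\ref{lem:phase} provides an interval \(I\) on which
\eqref{eq:phase} holds and for which \(S\cap I\) is uncountable.

\step{Step 1: Pass to phases.}
Let \(s\in S\cap I\). By \eqref{eq:return}, the measure-preserving rotation
\(x\mapsto x-\theta\) maps the zero set of \(f_s\) into itself, and hence onto
itself, up to null sets. By ergodicity, \(f_s\neq0\) almost everywhere. Put
\(\varphi_s=f_s/\overline{f_s}\). Dividing \eqref{eq:return} by its complex
conjugate gives
\[
  \varphi_s(x-\theta)=A(x,s)\varphi_s(x),\qquad
  A(x,s)=e(2\theta s)J(s)e(nx)e^{ig(x,s)},
\]
and \(A\) is smooth and unimodular on \(\T\times I\).

\step{Step 2: Compare the fibres.}
Since \(g\) has mean zero in \(x\) for every \(s\), so does \(\partial_sg\).
Lemma~\ref{lem:compare} therefore gives
\[
  0=\int_\T\frac{\partial_sA}{A}\dd x=4\pi i\theta+\frac{J'(s)}{J(s)}
\]
for uncountably many \(s\in I\). The right side is real analytic, so it
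vanishes on all of \(I\). Thus the algebraic function \(J\) equals
\(Ce(-2\theta s)\) with \(|C|=1\). This contradicts
Lemma~\ref{lem:character}.
\end{proof}

\section{Worked example: Heil's
\texorpdfstring{\(\pi\)}{pi}-configuration}\label{sec:example}

For the second of Heil's configurations, every object in the proof is
explicit. A dependence would have the form
\[
  f(t-\pi)=c_0f(t)+c_1f(t-1)+c_2e(t)f(t).
\]
This is already \eqref{eq:return}, with \(\theta=\pi\) and
\[
  B(x,s)=p(s)+c_2e(x),\qquad p(s)=c_0+c_1e(-s).
\]
On an interval where \(|p|<|c_2|\), \(|p|=|c_2|\), or \(|p|>|c_2|\)
throughout, the function \(J\) in \eqref{eq:phase} is, respectively,
\[
  c_2/\overline{c_2},\qquad p(s)/\overline{c_2},\qquad
  p(s)/\overline{p(s)} .
\]
Each is a rational function of \(e(s)\) and so has period one in \(s\).
Comparison of fibres forces \(J(s)=Ce(-2\pi s)\) on one such interval, and
then on \(\R\) by analytic continuation. Periodicity would make \(2\pi\) an
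integer.

\begin{thebibliography}{99}

\bibitem{Azimifard}
A.~Azimifard, \emph{A Chern-class obstruction to measurable eigensections of
analytic quasi-periodic bundle cocycles}, arXiv:2609.29577.

\bibitem{Dai}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{The minimum cardinality of
a dependent finite Gabor system is four}, arXiv:2608.08190.

\bibitem{DZ}
C.~Demeter and A.~Zaharescu, \emph{Proof of the HRT conjecture for \((2,2)\)
configurations}, J. Math. Anal. Appl. \textbf{388} (2012), 151--159.

\bibitem{FPVV}
M.~Faulhuber, P.~Petersen, J.~T. van Velthoven, and F.~Voigtlaender,
\emph{Linear dependence of time-frequency shifts of a Schwartz function},
arXiv:2608.05044.

\bibitem{Feynman}
R.~P. Feynman, \emph{Forces in molecules}, Phys. Rev. \textbf{56} (1939),
340--343.

\bibitem{Folland}
G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University
Press, 1989.

\bibitem{GO}
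S.~Guan and K.~A. Okoudjou, \emph{The HRT conjecture for symmetric
configurations and real-valued functions}, arXiv:2607.26878.

\bibitem{Heil}
C.~Heil, \emph{Linear independence of finite Gabor systems}, in Harmonic
Analysis and Applications, Birkh\"auser, 2006, 171--206.

\bibitem{HRT}
C.~Heil, J.~Ramanathan, and P.~Topiwala, \emph{Linear independence of
time-frequency translates}, Proc. Amer. Math. Soc. \textbf{124} (1996),
2787--2795.

\bibitem{Linnell}
P.~A. Linnell, \emph{Von Neumann algebras and linear independence of
translates}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3269--3277.

\bibitem{Liu}
W.~Liu, \emph{Proof of the HRT conjecture for almost every \((1,3)\)
configuration}, J. Fourier Anal. Appl. \textbf{25} (2019), 1350--1360.

\bibitem{OO}
K.~A. Okoudjou and V.~Oussa, \emph{The HRT conjecture for two classes of
special configurations}, arXiv:2110.04053.

\bibitem{OussaTri}
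V.~Oussa, \emph{A trichotomy and rigidity constraints for the HRT conjecture
in the mixed-integer case}, arXiv:2508.04613.

\bibitem{OussaCounter}
V.~Oussa, \emph{An intrinsically subcritical four-point counterexample to the
HRT conjecture}, arXiv:2608.07604.

\bibitem{Oussa}
V.~Oussa, \emph{The critical mixed-arithmetic four-point HRT theorem},
arXiv:2609.27970.

\bibitem{Petersen}
K.~Petersen, \emph{Ergodic Theory}, Cambridge University Press, 1983.

\bibitem{Tiedra}
R.~Tiedra de Aldecoa, \emph{Commutator methods for the spectral analysis of
uniquely ergodic dynamical systems}, arXiv:1208.3784.

\end{thebibliography}

\end{document}
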